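\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate,xspace}
\spnewtheorem{algorithm}[theorem]{Algorithm}{\bf}{\rm}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GF}{\mathrm{GF}(2)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tab}{\mbox{\sl Table}}
\newcommand{\sat}{\textsc{SAT}\xspace}
\newcommand{\numsat}{\textsc{\#SAT}\xspace}
\newcommand{\maxsat}{\textsc{Max-SAT}\xspace}

\begin{document}

\title{A complete classification of satisfiability problems with counting
constraints\\ on formulas of bounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how the complexity of model counting depends on the rank-width
$t$ of a formula, for every finite set of constraint types that count true
literals. These include clauses and parity, modular and cardinality
constraints. Outside the affine case, finite-state types have optimal runtime
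$2^{\Theta(g(t))}\cdot|\phi|^{\OO(1)}$, where $g(t)$ is one of
$$t,\quad t\log t,\quad t^2,\quad t^3,\quad t^4,\ \dots,\quad 2^t.$$
All these exponents occur, and a simple rule tells which one applies. The lower
bounds assume only $\mathrm{FPT}\ne\mathrm{W}[1]$. The remaining types are not
fixed-parameter tractable unless CNF satisfiability is subexponential
infinitely often. We classify the decision and maximization problems as well.

\medskip\keywordname\
model counting; generalized satisfiability; rank-width; dichotomy theorems;
parameterized complexity.
\end{abstract}

\section{Introduction}

Counting the models of a CNF formula (\numsat) is \#P-hard, and deciding
whether one exists (\sat) or maximizing the number of satisfied clauses
(\maxsat) is NP-hard. A standard remedy is to measure a formula $\phi$ by a
width parameter $k$ of the graph that joins each clause to its variables. One
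then asks for a \emph{fixed-parameter tractable (FPT)} algorithm, with runtime
$f(k)\cdot|\phi|^{\OO(1)}$, and for the smallest possible~$f$.

For tree-width and signed clique-width one can take $f(k)=2^{\OO(k)}$, given a
decomposition \cite{FMR,SS}. Ganian, Hlin\v{e}n\'y and Obdr\v{z}\'alek
\cite{GHO} obtained $f(t)=2^{\OO(t^2)}$ for signed \emph{rank-width}~$t$.
Clique-width can be exponential in rank-width, so their algorithm saves a whole
exponential over the route through clique-width.

The same exponent $t^2$ appears for many graph problems \cite{BTV10,BTV13,GH}.
Belmonte and Sau \cite{BS} found that some parity problems need only exponent
$t$. Bergougnoux, Korhonen and Nederlof \cite{BKN} proved that $t^2$ is optimal
for independent set and several other problems under the exponential time
hypothesis (ETH), and Liu and Meng \cite{LM} extended this to domination
problems. These results leave the general question open: for which problems
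does rank-width save an exponential, and what is the right exponent?

We answer it for all satisfiability problems whose constraints count true
literals. A \emph{type} is a nonempty set $S\subseteq\NN^r$. A constraint of
this type has $r$ sets of literals, called \emph{ports}, and it holds if the
vector of the numbers of true literals in the ports belongs to $S$. A
\emph{language} $\cS$ is a finite set of types, and $\numsat(\cS)$ is model
counting for conjunctions of constraints with types in $\cS$. CNF formulas
correspond to the single type $\{1,2,3,\dots\}$.

A language is \emph{finite-state} if finite automata suffice to do the counting
in each port. Definition~\ref{def:exp} assigns to every such language an
\emph{exponent} $g_\cS$. Here are some examples with one port.

\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
the number of true literals is & $g_\cS(t)$\\
\hline
exactly one; at most one & $t$\\
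exactly $d$; at most $d$ \ (fixed $d\ge2$) & $t\log t$\\
at least $d$ \ (fixed $d\ge1$) & $t^2$\\
divisible by $2^s$ \ (fixed $s\ge2$) & $t^s$\\
divisible by $p$ \ (fixed $p$, not a power of two) & $2^t$\\
\hline
\end{tabular}
\end{center}

A language is \emph{affine} if each of its constraints is equivalent to a
linear system over $\GF$, and \emph{bijunctive} if each is equivalent to a
2-CNF formula.

\begin{theorem}\label{thm:main}
Let $\cS$ be a language, and let the input $\phi$ be given with a
rank-decomposition of width $t$.
\begin{enumerate}[a)]
\item If $\cS$ is affine, then $\numsat(\cS)$ is solvable in polynomial time.
\item Otherwise, if $\cS$ is finite-state, then $\numsat(\cS)$ is solvable in
time $$2^{\OO(g_\cS(t))}\cdot|\phi|^{\OO(1)},$$ but not in time
$2^{o(g_\cS(t))}\cdot|\phi|^{\OO(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$.
\item Otherwise, $\numsat(\cS)$ is solvable in time $|\phi|^{\OO(2^t)}$. If it
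is FPT, then for every $\varepsilon>0$ there is an algorithm that, for
infinitely many $k$, decides satisfiability of all $k$-variable CNF formulas
$\psi$ in time $2^{\varepsilon k}\cdot|\psi|^{\OO(1)}$.
\end{enumerate}
The same holds for $\sat(\cS)$, with ``affine or bijunctive'' in part a).
\end{theorem}

The algorithms are in Theorem~\ref{thm:upper} and the lower bounds in
Theorem~\ref{thm:lower}. Theorem~\ref{thm:max} classifies \maxsat. In part b)
the decomposition need not be given unless $g_\cS(t)=2^t$
(Lemma~\ref{lem:dec}). The polynomial cases are those familiar from Schaefer
\cite{Sch} and from Creignou and Hermann \cite{CH}.

Thus, among finite-state languages, rank-width saves an exponential exactly
when all the counters have periods that are powers of two. To our knowledge,
the exponents $t\log t$ and $t^s$ for $s\ge3$ were not previously known to be
optimal for any natural problem parameterized by rank-width. For CNF formulas,
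the theorem shows that the exponent $t^2$ of \cite{GHO} is optimal.

None of our lower bounds uses ETH. The assumption
$\mathrm{FPT}\ne\mathrm{W}[1]$ is weaker, which matters now that a refutation
of ETH has been claimed (see \cite{DL}). For algorithms that compile their
input into decomposable circuits we need no assumption at all
(Corollary~\ref{cor:dnnf}).

\medskip
Our dynamic programming scheme is that of \cite{GHO}, in the abstract form of
S{\ae}ther, Telle and Vatshelle \cite{STV}. The new work lies in determining
how much information counting constraints can pass across a cut of rank $t$.
We bound this amount from above, and then build \emph{channels} that attain the
bound. One of them, the quadratic channel, adapts the matrix encoding of
\cite{BKN}.

Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:upper}
contains the algorithm, Section~\ref{sec:lower} the lower bounds, and
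Section~\ref{sec:max} the treatment of \maxsat. We end with some open
questions.

\section{Overview of counting constraints and rank-width}\label{sec:prelim}

\subsection{Constraints and their exponents}

We write $\NN=\{0,1,2,\dots\}$, and $e_j$ is the $j$-th unit vector. A port may
contain any number of literals, including none, but no variable occurs twice in
one constraint. An \emph{$\cS$-formula} is a list of constraints with types in
$\cS$. We always assume that membership of a vector in a type can be tested in
time polynomial in the sum of its entries.

Fix a type $S\subseteq\NN^r$ and a port $j$. The \emph{residuals} of this port
are the sets
$$R_a=\{u\in\NN^r: u+ae_j\in S\},\qquad a\in\NN.$$
Since $R_{a+1}=\{u:u+e_j\in R_a\}$, we have
\begin{equation}\label{eq:shift}
R_a\subseteq R_b\ \Longrightarrow\ R_{a+1}\subseteq R_{b+1}.
\end{equation}
The port is \emph{finite-state} if $R_a=R_b$ for some $a\ne b$. It then has an
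\emph{index} $i\ge0$ and a \emph{period} $p\ge1$ such that, for $a\ne b$, we
have $R_a=R_b$ exactly when $a,b\ge i$ and $a\equiv b\pmod p$. A language is
finite-state if all ports of all its types are.

The port is \emph{bounded} if some residual is empty. Its \emph{cap} is then
the largest $d$ with $R_d\ne\emptyset$, its index is $d+1$ and its period
is~$1$.

\begin{definition}\rm\label{def:exp}
The \emph{exponent} of a finite-state port is
\begin{center}
\begin{tabular}{l@{\qquad}l}
$t$ & if it is bounded with cap at most $1$,\\
$t\log t$ & if it is bounded with cap at least $2$,\\
$t^{\max(s,1)}$ & if it is unbounded with period $2^s$ and index $0$,\\
$t^{\max(s,2)}$ & if it is unbounded with period $2^s$ and positive index,\\
$2^t$ & if its period is not a power of two.
\end{tabular}
\end{center}
The exponent $g_\cS$ of a finite-state language is the fastest growing exponent
of its ports. In runtime bounds we assume $t\ge2$.
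\end{definition}

The \emph{reduced count} $[a]$ of a port is the least $b$ with $R_b=R_a$. By
\eqref{eq:shift}, $[a+b]=[[a]+[b]]$. Replacing an entry of a vector by its
reduced count does not affect membership in $S$. For a finite-state port, $[a]$
is determined by $\min(a,i)$ and $a\bmod p$.

\subsection{Rank-width of formulas}

The \emph{formula graph} $F_\phi$ has as its vertex set $V$ the variables and
constraints of $\phi$. If a variable occurs in port $j$ of a constraint, the
two are joined by an edge of colour $(j,+)$ or $(j,-)$, according to the sign
of the occurrence. For disjoint $A,B\subseteq V$, let $\rho(A,B)$ be the sum,
over all colours, of the $\GF$-rank of the $A\times B$ adjacency matrix of that
colour. The \emph{cut-rank} $\rho(A)=\rho(A,V\setminus A)$ is symmetric and
submodular \cite{OS}.

\begin{definition}\rm
A \emph{rank-decomposition} of $\phi$ is a tree of maximum degree three whose
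leaves are the elements of $V$. Each tree edge splits $V$ into two sets $A$ and
$V\setminus A$, and the \emph{width} is the largest $\rho(A)$ arising in this
way. The \emph{rank-width} of $\phi$ is the least width of a
rank-decomposition.
\end{definition}

For CNF formulas this is the signed rank-width of \cite{GHO}. The next lemma is
the approximation of Oum and Seymour \cite{OS}. We include the argument because
we have several colours.

\begin{lemma}\label{lem:dec}
Given $t$ and a formula $\phi$ of rank-width at most $t$, one can find a
rank-decomposition of width at most $4t$ in time
$2^{\OO(t)}\cdot|\phi|^{\OO(1)}$.
\end{lemma}

\begin{proof}
It suffices to split any set $A$ with $|A|\ge2$ and $\rho(A)\le4t$ into two
nonempty sets of cut-rank at most $4t$. Every vertex has cut-rank at most $t$,
so if $\rho(A)\le3t$ we split off any vertex.

Otherwise take $Z\subseteq V\setminus A$ with $|Z|\le4t$ and
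$\rho(A,Z)=\rho(A)$. Call a set $X$ heavy if $\rho(A,Z\cap X)>t$. No singleton
is heavy, and among any three sets covering $V$ one is heavy. Hence some edge
of an optimal decomposition has two heavy sides: if not, orient each edge
towards its heavy side and consider a sink.

Try all possibilities for $X\cap Z$ and minimize $\rho(X)$ for each, by
submodular minimization \cite{IFF}. This finds $X$ with $\rho(X)\le t$ such
that $X$ and $V\setminus X$ are heavy. Then
$\rho(A\cup X)\ge\rho(A,Z\setminus X)>t$, so submodularity gives
$\rho(A\cap X)<\rho(A)$. Symmetrically $\rho(A\setminus X)<\rho(A)$. In
particular, both parts are proper subsets of $A$.
\qed\end{proof}

\section{Algorithm for model counting}\label{sec:upper}

This section proves the algorithmic claims of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
Given an $\cS$-formula $\phi$ with a rank-decomposition of width $t$, its
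models can be counted in time $|\phi|^{\OO(2^t)}$. If $\cS$ is finite-state,
they can be counted in time $2^{\OO(g_\cS(t))}\cdot|\phi|^{\OO(1)}$.
\end{theorem}

The polynomial cases need no decomposition. By listing count vectors, we can
test in polynomial time whether a partial assignment extends to a solution of a
single constraint. For a bijunctive constraint, this yields all implied clauses
of length at most two, and we solve the resulting 2-CNF formula. For a
satisfiable affine constraint, we find one solution $z$ and, for each
coordinate where it is possible, a solution that first differs from $z$ there.
The differences form a basis of the associated linear space, and Gaussian
elimination then counts the models of $\phi$.

\subsection{Informal outline}

The literals on one side of a cut and the constraints on the other side form a
$0/1$ matrix. An assignment selects some columns, and the constraints see their
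sum \emph{over the integers}. The width only bounds the rank \emph{over} $\GF$.
Each exponent in Definition~\ref{def:exp} measures the gap between these two
kinds of addition, as seen by one kind of counter.

\subsection{Integer sums in matrices of low binary rank}

\begin{lemma}\label{lem:sums}
Let $M$ be a $0/1$ matrix with $n$ columns and $\GF$-rank at most $t$. For a
set $X$ of columns, let $f_X$ be their integer sum. As $X$ varies, there are at
most
\begin{enumerate}[a)]
\item $2^t$ vectors $f_X$ with all entries at most $1$,
\item $(dt+1)^{dt}$ vectors $f_X$ with all entries at most $d$,
\item $2^{it^2}$ vectors $\min(f_X,i)$, the minimum being taken entrywise,
\item $2^{st^s}$ vectors $f_X\bmod 2^s$,
\item $p^{2^t}$ vectors $f_X\bmod p$, and $(n+1)^{2^t}$ vectors $f_X$ in total.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a set $I$ of at most $t$ rows that spans all rows. A column is determined
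by its entries in $I$.

a) Such a vector equals the $\GF$-sum of $X$, so it lies in the column space.

b) Discard the zero columns from $X$. Each remaining column has a one in $I$,
and each row has at most $d$ ones in $X$, so $|X|\le dt$. Write down the
submatrix $I\times X$ and pad it with zero columns to width $dt$. Each of its
rows has at most $(dt+1)^d$ possibilities. The submatrix determines the
multiset of columns, and hence $f_X$.

c) For $l=1,\dots,i$, let $X_l$ be a maximal linearly independent subset of
$X\setminus(X_1\cup\dots\cup X_{l-1})$, and let $X'$ be the union of these
sets. A row with a one in $X\setminus X'$ has a one in every $X_l$. Hence
$\min(f_X,i)=\min(f_{X'},i)$. After padding with zeros, $X'$ is described by a
list of $it$ vectors from a space of size at most $2^t$.

d) For bits $z_l$, expanding $\frac12\big(1-\prod_{l\in J}(1-2z_l)\big)$ gives
an identity familiar from divisible codes \cite{Ward}:
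$$\bigoplus_{l\in J}z_l=\sum_{\emptyset\ne K\subseteq J}
(-2)^{|K|-1}\prod_{l\in K}z_l.$$
Every row of $M$ is the $\GF$-sum of a set $J\subseteq I$ of rows. Its entry in
$f_X$ is therefore $\sum_{\emptyset\ne K\subseteq J}(-2)^{|K|-1}n_K$, where
$n_K$ counts the columns of $X$ having ones in all rows of $K$. Modulo $2^s$,
only the residues of $n_K$ with $1\le|K|\le s$ matter, and there are at most
$t^s$ such sets $K$.

e) There are at most $2^t$ distinct columns. It suffices to know how often each
occurs in $X$, modulo $p$ or exactly.
\qed\end{proof}

\begin{definition}\rm
Let $A\subseteq V$, and let $X$ be any set of literals over the variables in
$A$. The \emph{signature} of $X$ lists, for each port of each constraint
outside $A$, the reduced count of its literals that belong to $X$. A signature
is \emph{live} if no entry for a bounded port exceeds the cap. Let $P(A)$ be
the set of all live signatures of such sets $X$.
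\end{definition}

Signatures are added entrywise and then reduced. We identify an assignment with
its set of true literals.

\begin{lemma}\label{lem:sig}
If $\rho(A)\le t$, then $|P(A)|\le|\phi|^{\OO(2^t)}$, and
$|P(A)|\le2^{\OO(g_\cS(t))}$ if $\cS$ is finite-state. The set $P(A)$ can be
listed in time polynomial in $|P(A)|$ and $|\phi|$.
\end{lemma}

\begin{proof}
Fix a type and one of its ports; there are constantly many choices. The
incidence matrix between this port of the constraints of this type outside $A$
and the literals over $A$ has rank at most $t$. Apply Lemma~\ref{lem:sums}:
part a) or b) to a bounded port, part c) together with d) or e) to any other
finite-state port, and part e) to the remaining ports. Multiplying the bounds
gives the first claim.

To list $P(A)$, start with the zero signature and go through the literals. For
each literal, extend the list by all live sums of its signature with a
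signature already listed. Nothing is missed, since a subset of a set with a
live signature has a live signature.
\qed\end{proof}

\subsection{Dynamic programming over the decomposition}

Root the decomposition so that it becomes a binary tree, and let $A_z$ be the
set of leaves below a node $z$. For $\sigma\in P(A_z)$ and
$\pi\in P(V\setminus A_z)$, the entry $\tab_z[\sigma,\pi]$ will count the
assignments to the variables in $A_z$ that have signature $\sigma$ and that
satisfy all constraints in $A_z$ once the counts $\pi$ are added. Thus $\pi$
plays the role of the ``expectation'' in \cite{GHO}.

\begin{algorithm}\label{alg}
List $P(A_z)$ and $P(V\setminus A_z)$ for all nodes $z$, and set all entries to
zero. Then work from the leaves upwards.
\begin{enumerate}[1.]
\item At a variable leaf, $\pi$ is empty. For each of the two values of the
variable whose signature $\sigma$ is live, add $1$ to $\tab_z[\sigma,\pi]$.
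\item At a leaf with a constraint of type $S$, set $\tab_z[0,\pi]=1$ if
$\pi\in S$.
\item At a node $z$ with children $x,y$, go through all $\sigma_x\in P(A_x)$,
$\sigma_y\in P(A_y)$ and $\pi\in P(V\setminus A_z)$. Compute
\begin{itemize}
\item $\sigma=\sigma_x+\sigma_y$ on the constraints outside $A_z$,
\item $\pi_x=\pi+\sigma_y$ on the constraints in $A_x$,
\item $\pi_y=\pi+\sigma_x$ on the constraints in $A_y$.
\end{itemize}
If all three are live, add
$\tab_x[\sigma_x,\pi_x]\cdot\tab_y[\sigma_y,\pi_y]$ to $\tab_z[\sigma,\pi]$.
\item Output the only entry of the table at the root.
\end{enumerate}
\end{algorithm}

\begin{proof}[Theorem~\ref{thm:upper}]
The leaf tables are correct by definition. In step 3, each of
$\sigma,\pi_x,\pi_y$ is the signature of a union of two disjoint sets of
literals. So if it is live, it is a valid table index.

Consider an assignment that $\tab_z[\sigma,\pi]$ should count. It determines
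the signatures $\sigma_x,\sigma_y$ of its two restrictions. No cap is exceeded
outside $A_z$, since $\sigma$ is live. No cap is exceeded inside $A_z$ even
after adding $\pi$, since those constraints are satisfied. Hence
$\sigma_x,\sigma_y,\pi_x,\pi_y$ are live, and by induction the assignment is
counted in exactly one product added to $\tab_z[\sigma,\pi]$. Conversely, any
pair of assignments counted by such a product has joint signature $\sigma$ and,
together with $\pi$, satisfies all constraints in $A_x$ and $A_y$.

At the root $\pi$ is zero, so the output is the number of models. The runtime
follows from Lemma~\ref{lem:sig}.
\qed\end{proof}

The theorem also applies to graph problems. For $D_0,D_1\subseteq\NN$, call a
vertex set $X$ a \emph{$(D_0,D_1)$-set} if the number of neighbours in $X$
belongs to $D_0$ for every vertex outside $X$, and to $D_1$ for every vertex in
$X$. For finite $D_0,D_1$, the following improves the general bound
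$2^{\OO(t^2)}$ of \cite{BTV13}.

\begin{corollary}
For fixed finite $D_0,D_1$, the $(D_0,D_1)$-sets of an $n$-vertex graph of
rank-width $t$ can be counted in time $2^{\OO(t\log t)}\cdot n^{\OO(1)}$. If
$D_0,D_1\subseteq\{0,1\}$, as for perfect codes, the time is
$2^{\OO(t)}\cdot n^{\OO(1)}$.
\end{corollary}

\begin{proof}
Give each vertex $v$ a variable and a constraint of type
$(D_0\times\{0\})\cup(D_1\times\{1\})$. Its first port holds the variables of
the neighbours of $v$, and its second port the variable of $v$. Splitting each
leaf of a decomposition of the graph into two shows that this formula has
rank-width $\OO(t)$. Apply Lemma~\ref{lem:dec} and Theorem~\ref{thm:upper}.
\qed\end{proof}

\section{Matching lower bounds}\label{sec:lower}

As usual, $o(g)$ means at most $g/\iota$ for a computable, nondecreasing and
unbounded function $\iota$.

\begin{theorem}\label{thm:lower}
Let $\Pi$ be $\numsat(\cS)$ for a language that is not affine, or $\sat(\cS)$
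for a language that is neither affine nor bijunctive. The input comes with a
rank-decomposition of width $t$.
\begin{enumerate}[a)]
\item If $\cS$ is finite-state and $\Pi$ is solvable in time
$2^{o(g_\cS(t))}\cdot|\phi|^{\OO(1)}$, then satisfiability of $k$-variable CNF
formulas $\psi$ is decidable in time $2^{o(k)}\cdot|\psi|^{\OO(1)}$, and
$\mathrm{FPT}=\mathrm{W}[1]$.
\item If $\cS$ is not finite-state and $\Pi$ is FPT, then the conclusion of
Theorem~\ref{thm:main}\,c) holds.
\end{enumerate}
\end{theorem}

\subsection{Informal outline}

We turn a CNF formula $\psi$ into a formula with one \emph{sender} and many
\emph{readers}. The sender picks an assignment to the $k$ variables of $\psi$,
and each reader checks one clause. The sender and the readers have constant
width on their own. All edges between them together form a matrix of low rank,
and the task is to pass $k$ bits through this matrix.

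We first describe the construction with the help of \emph{short clauses}, of
length at most three. Then we show how to do without them, and finally we
supply a suitable encoding for each kind of port.

\subsection{Channels}

Fix a type $S\subseteq\NN^r$ of $\cS$, a port $j$ and an integer $N\ge1$, and
put $B_a=R_a\cap\{0,\dots,N\}^r$. For a multiset $Y$ of vectors in $\GF^h$ and
$v\in\GF^h$, let $f_Y(v)$ be the number of $y\in Y$ with $y\cdot v=1$. A
\emph{claim} is a pair $(v,a)$. It \emph{holds} under $Y$ if
$B_a\subseteq B_{f_Y(v)}$.

\begin{definition}\rm
A \emph{channel} of \emph{dimension} $h$ and \emph{capacity} $k$ has two parts.
\begin{itemize}
\item A list of \emph{cells}. Each cell is a list of \emph{options}, and each
option is a multiset of vectors in $\GF^h$. A \emph{choice} $Y$ is the multiset
union of one option from every cell.
\item A list of \emph{witnesses} for each literal over $x_1,\dots,x_k$. A
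witness is a set of claims, and it holds if all of them do.
\end{itemize}
We require the following.
\begin{enumerate}[I.]
\item For every assignment to $x_1,\dots,x_k$ there is a choice $Y$ under which
every true literal has a witness that holds, and $B_{f_Y(v)}\ne\emptyset$ for
all vectors $v$ occurring in claims.
\item Under no choice do a witness of $x_l$ and a witness of $\neg x_l$ both
hold.
\end{enumerate}
The \emph{size} of a channel is the length of its description, with the
multisets written out.
\end{definition}

A \emph{gadget} for a short clause is an $\cS$-formula on the variables of the
clause and on fresh variables.

\begin{lemma}\label{lem:build}
Given a channel of dimension $h$ and capacity $k$ and a CNF formula $\psi$ over
$x_1,\dots,x_k$, one can construct a formula $\phi$ of $S$-constraints and
short clauses with the following properties.
\begin{enumerate}[a)]
\item The restrictions of the models of $\phi$ to $x_1,\dots,x_k$ are exactly
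the models of $\psi$.
\item If the short clauses are replaced by gadgets whose formula graphs have
bounded path-width, then we obtain a formula together with a rank-decomposition
of width $h+\OO(1)$. The constant does not depend on the channel or on $N$.
\end{enumerate}
The time is polynomial in $N$, $|\psi|$ and the size of the channel.
\end{lemma}

\begin{proof}
A disjunction $\lambda_1\vee\dots\vee\lambda_m$ is expressed in short clauses
by a \emph{chain}: take fresh variables $q_0,\dots,q_m$ and require $\neg q_0$,
$q_m$ and $q_l\leftrightarrow(q_{l-1}\vee\lambda_l)$. Adding the clauses
$\neg q_{l-1}\vee\neg\lambda_l$ expresses that exactly one $\lambda_l$ is true.

The sender has a variable for each option, and a chain for each cell that makes
exactly one of its options true. For each vector $y$ of an option, counted with
multiplicity, it has a \emph{carrier} variable labelled $y$. Two short clauses
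make the carrier equal to the variable of its option.

The reader of a clause of $\psi$ has a fresh variable $w$ for each witness of
each literal in the clause, and a chain for the disjunction of these variables.
For every claim $(v,a)$ of the witness and every $u\in B_a$, it has an
$S$-constraint called a \emph{test}. Each port of the test contains $N$ fresh
\emph{slack} variables, and port $j$ also contains all carriers whose label $y$
has $y\cdot v=1$. All these occurrences are positive. Binary clauses ensure
that, if $w$ is true, then exactly the first $u_l$ slack variables of port $l$
are true, for every $l$.

Finally, each literal $\lambda$ over $x_1,\dots,x_k$ gets a reader built as for
the unit clause $\lambda$, except that $\neg\lambda$ is added to its
disjunction. These are the only occurrences of $x_1,\dots,x_k$ in $\phi$.

\smallskip
a) A model of $\phi$ determines a choice $Y$. If $w$ is true, its tests say
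that $u\in B_{f_Y(v)}$ for all its claims $(v,a)$ and all $u\in B_a$. In other
words, its witness holds. So each true literal has a witness that holds, and
each clause of $\psi$ contains a literal with such a witness. By II, the latter
literal is true.

Conversely, given a model of $\psi$, take $Y$ as in I and make $w$ true exactly
when its witness holds. This satisfies the disjunctions and the tests of true
variables $w$. In any other test, set the slack variables according to an
element of $B_{f_Y(v)}$.

\smallskip
b) Consider the graph on the variables and tests that joins two variables
sharing a short clause, and joins each test to its slack variables. It has
constant path-width. Indeed, we can walk along each chain and visit the
carriers one at a time. At a variable $w$ we visit its tests one at a time, and
at a test its slack variables one at a time. We keep $x_l$ in all bags of its
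two readers.

The variables of each short clause lie in a common bag, so the gadgets can be
inserted at a constant cost in width. Hence the resulting formula graph without
the carrier--test edges has bounded path-width. In this graph the sender is
disconnected from the readers, so we may put the sender first.

Order the vertices by their first bag and take the corresponding caterpillar as
the rank-decomposition. Singletons have constant cut-rank. In a prefix of the
order, only $\OO(1)$ vertices have edges leaving the prefix other than
carrier--test edges. These other edges contribute $\OO(1)$ to the cut-rank. A
prefix containing a test contains all carriers, so every carrier--test edge
across the cut has its carrier in the prefix. These edges all have one colour,
and their matrix has entries $y\cdot v$. It thus has rank at most $h$.
\qed\end{proof}

\subsection{Removing the short clauses}

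Let $\Gamma$ be the set of Boolean relations defined by single constraints with
types in $\cS$. It is closed under negating coordinates. Let $\Gamma^*$ consist
of the relations obtained from members of $\Gamma$ by fixing some coordinates.
Recall that a relation is affine if and only if it is closed under sums of
three members over $\GF$, and bijunctive if and only if it is closed under
coordinatewise majority \cite{Sch}.

\begin{lemma}\label{lem:gadget}
\begin{enumerate}[a)]
\item If some type $S\subseteq\NN^r$ of $\cS$ differs from $\NN^r$, then some
$\cS$-formula with at least one variable has exactly one model.
\item If $\cS$ is neither affine nor bijunctive, then every short clause has a
gadget whose models restrict exactly to the models of the clause.
\item If $\cS$ is bijunctive but not affine, then every binary clause has such
a gadget in which each model of the clause has exactly one extension.
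\end{enumerate}
\end{lemma}

\begin{proof}
a) Take a coordinatewise minimal $u$ such that exactly one of $0$ and $u$ is in
$S$. A constraint with port sizes $u$ is either the conjunction of its literals
or the negation of this conjunction. In the first case we are done. In the
second, take this constraint on the same variables with all sign patterns but
one.

In b) and c) we therefore have constants, and can use any relation of
$\Gamma^*$ without changing the number of models.

\smallskip
b) We first express equality. A non-affine relation is not a subcube, so it has
two members such that the smallest subcube containing both is not contained in
the relation. Hence some $R\in\Gamma^*$ contains the all-zero and all-one
tuples but not all tuples. Choose it with least arity $n\ge2$. If $n=2$, then
$R(x,y)\wedge R(y,x)$ is equality.

Let $n\ge3$. By minimality, $R$ contains the subcube spanned by any two members
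at distance less than $n$. If $R$ had a third member, it would contain a unit
vector, say $e_1$. It would then contain all tuples above $e_1$, hence each
$e_1+e_l$, hence each $e_l$, and hence all tuples. So $R$ says that all its
coordinates are equal, which again gives equality.

The set $\Gamma$ is not Horn or dual Horn. If all its members were closed under
one of $\wedge,\vee$, then negating coordinates would make them closed under
both, and so under majority. Schaefer \cite[Theorem~3.0]{Sch} proved that if a
set of relations is not Horn, dual Horn, affine or bijunctive, then every
Boolean relation is an existentially quantified conjunction of its members,
with constants allowed. Our equality gadget removes repeated variables from the
constraints of such a conjunction.

\smallskip
c) Take a non-affine $R\in\Gamma^*$ of least arity, and three members whose sum
is not in $R$. Negate coordinates so that their majority is $0$. Then $0\in R$
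and the three have disjoint supports. It follows that there are nonzero
$\alpha,\beta\in R$ with disjoint supports and $\alpha+\beta\notin R$. By
minimality, their supports cover all coordinates.

Let $\gamma\in R$. Then $\alpha'=\alpha\wedge\gamma$ is in $R$, being the
majority of $0,\alpha,\gamma$. Suppose that $\alpha'\notin\{0,\alpha\}$. The
tuples $0,\alpha',\beta$ agree in some coordinate, so minimality gives
$\alpha'+\beta\in R$. The tuples $\alpha,\alpha',\alpha'+\beta$ also agree in
some coordinate, so their sum $\alpha+\beta$ is in $R$, a contradiction. The
same argument applies to $\beta\wedge\gamma$, and so $R=\{0,\alpha,\beta\}$.
Take one coordinate from each support. On these two, $R$ is the clause
$\neg x\vee\neg y$, and they determine the other coordinates.
\qed\end{proof}

\begin{lemma}\label{lem:remove}
Let $\Pi$ be as in Theorem~\ref{thm:lower}. Satisfiability of a formula $\phi$
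of $\cS$-constraints and short clauses reduces in polynomial time to instances
of $\Pi$, each obtained by replacing the short clauses with gadgets of bounded
path-width.
\end{lemma}

\begin{proof}
If $\cS$ is not bijunctive, use Lemma~\ref{lem:gadget}\,b). Otherwise $\Pi$ is
the counting problem, and Lemma~\ref{lem:gadget}\,c) provides binary clauses.
Replace each of the $m$ short clauses by a fresh variable $z$, the clauses
$z\to\neg\lambda$ for its literals $\lambda$, and $n$ clauses $z_l\to z$ with
fresh variables $z_l$. The result has $\sum_J 2^{n|J|}c_J$ models. Here $J$
ranges over the sets of short clauses, and $c_J$ counts the assignments that
satisfy the $\cS$-constraints of $\phi$ and falsify every clause in $J$. The
values for $n=0,\dots,m$ determine the polynomial $\sum_J\xi^{|J|}c_J$. By
inclusion--exclusion, its value at $\xi=-1$ is the number of models of $\phi$.
\qed\end{proof}

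\subsection{Channels of optimal capacity}

A finite-state port has finitely many residuals. We can therefore fix a
constant $N$ such that $B_a\subseteq B_b$ only if $R_a\subseteq R_b$, and
$B_a=\emptyset$ only if $R_a=\emptyset$.

\begin{lemma}\label{lem:channels}
A finite-state port with index $i$ and period $p$ has the following channels,
each constructible in time $2^{\OO(m)}$.
\begin{enumerate}[a)]
\item If it is bounded with cap $d\ge2$: dimension $2m$ and capacity
$m\log_2m$, for every power of two $m$.
\item If it is unbounded and $i>0$: dimension $2m$ and capacity $m^2$.
\item If $p=2^s$ with $s\ge1$: dimension $m$ and capacity $\binom ms$.
\item If $p$ has an odd prime factor: dimension $m$ and capacity $2^m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $1_P$ for the characteristic vector of $P\subseteq\{1,\dots,m\}$. Let
$L$ be a positive multiple of $p$ with $L\ge i$.

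\smallskip
a) The variables encode a distribution of $m$ items into $m$ bins, with
$\log_2m$ bits for each item. Bin $b$ has a cell with an option
$\{(1_P,e_b)\}$ for each set $P$ of items. Put $v_{lb}=(e_l,e_b)$. If the sets
$P_1,\dots,P_m$ are chosen, then
$$f_Y(v_{lb})=|\{b'\ne b: l\in P_{b'}\}|+
\begin{cases}0&\text{if }l\in P_b,\\1&\text{otherwise.}\end{cases}$$
A literal concerning item $l$ has the witness $\{(v_{lb},0)\}$ for each bin $b$
whose code agrees with it.

Some vector of $R_0$ has $j$-th entry $d$, so $R_0\subseteq R_a$ only for
$a=0$. Hence this witness holds exactly when $P_b$ is the only chosen set
containing $l$. This gives II. If the chosen sets form a partition, then all
values $f_Y(v_{lb})$ are $0$ or $2$. As $d\ge2$, this gives I.

\smallskip
b) The variables are the entries of an $m\times m$ matrix $Z$ over $\GF$, as in
\cite{BKN}. Row $b$ has a cell with an option for each $z\in\GF^m$, consisting
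of $L$ copies of $(z,e_b)$. The choices thus correspond to the matrices. For
$c\in\GF^m$ put $v_{lc}=(e_l,c)$. Then $f_Y(v_{lc})$ is $L$ times the Hamming
distance between $c$ and column $l$ of $Z$. The corresponding residual is $R_0$
if the two are equal, and $R_L$ otherwise. Since $i>0$, we have $R_0\ne R_L$.

A literal concerning column $l$ has the witness
$$\{(v_{lc},0)\}\cup\{(v_{lc'},L):c'\ne c\}$$
for each $c$ that agrees with it. This witness holds if $c$ is column $l$.
Otherwise it would require both $R_0\subseteq R_L$ and $R_L\subseteq R_0$, so
it fails. All residuals are nonempty, and I and II follow.

\smallskip
c), d) Let $q=2$ in c), let $q$ be an odd prime factor of $p$ in d), and put
$\delta=p/q$. The residuals $R_L$ and $R_{L+\delta}$ are distinct. They are
also incomparable: by \eqref{eq:shift}, an inclusion between them would extend
to a chain from $R_L$ to $R_{L+q\delta}=R_L$.

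Suppose we have nonzero vectors $v_1,\dots,v_k$ and multisets $Y_1,\dots,Y_k$
with
\begin{equation}\label{eq:dual}
f_{Y_l}(v_l)\equiv\delta,\qquad
f_{Y_l}(v_{l'})\equiv0\quad(l'\ne l)\qquad\pmod p.
\end{equation}
Take a cell with the options $\emptyset$ and $Y_l$ for each $l$. Take one more
cell whose only option has $L$ copies of every unit vector. The residual for
$f_Y(v_l)$ is then $R_{L+\delta}$ if $Y_l$ is chosen, and $R_L$ otherwise. So
the witnesses $\{(v_l,L+\delta)\}$ for $x_l$ and $\{(v_l,L)\}$ for $\neg x_l$
give a channel. It remains to achieve \eqref{eq:dual}. All multiplicities below
are taken modulo $p$.

In c), use the vectors $1_K$ for the $s$-element sets $K$. Let $Y_K$ contain
$1_J$ with multiplicity $(-1)^{|J|-1}$ for each nonempty $J\subseteq K$. For
$z\in\{0,1\}^m$,
$$f_{Y_K}(z)\equiv\sum_{J\subseteq K}(-1)^{|J|-1}\,
\frac{1-\prod_{l\in J}(1-2z_l)}2=2^{s-1}\prod_{l\in K}z_l,$$
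which gives \eqref{eq:dual}.

In d), use all nonzero vectors $v\in\GF^m$. Choose $\mu$ with
$-2^{m-1}\mu\equiv1\pmod q$, and let $Y_v$ contain each $y\in\GF^m$ with
multiplicity $\delta\mu(-1)^{y\cdot v}$. The sum
$$\sum_y(-1)^{y\cdot v}\,\frac{1-(-1)^{y\cdot v'}}2$$
equals $-2^{m-1}$ for $v'=v$ and $0$ otherwise, which again gives
\eqref{eq:dual}.
\qed\end{proof}

For the remaining types, a fixed dimension can carry arbitrarily many bits. The
first half of the next proof is a version of Karp's lower bound on automata for
non-regular languages \cite{Karp}.

\begin{lemma}\label{lem:infinite}
Let $S$ have a port that is not finite-state. There are infinitely many $b$
with the following property. For some $N<2^{b+2}$, some port of $S$ has, for
every $m$, a channel of dimension $2m$ and capacity $mb$. Given such $b$ and
$m$, it can be found in time polynomial in $2^b$ and $m$.
\end{lemma}

\begin{proof}
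We claim that for infinitely many $N$, the sets $B_a$ with $0\le a\le N/2$ are
pairwise distinct for some port. Suppose not, and let $\chi$ be the
characteristic function of $S$. Then there is $N_0$ such that, for every
$N\ge N_0$ and every port $j$, some $p_{N,j}$ with $1\le p_{N,j}\le N/2$
satisfies
\begin{equation}\label{eq:rule}
\chi(w)=\chi(w-p_{N,j}e_j)\quad
\text{for all }w\in\{0,\dots,N\}^r\text{ with }w_j\ge N/2.
\end{equation}
Define $\chi'(w)$ by subtracting $p_{N_0,j}$ from each entry $w_j$ until it is
below $N_0/2$, and then applying $\chi$. All ports of $\chi'$ are finite-state,
so $\chi\ne\chi'$.

Take $w$ with $\chi(w)\ne\chi'(w)$ and least sum of entries, and let $N=w_j$ be
its largest entry. The two functions agree on $\{0,\dots,N_0\}^r$, so $N>N_0$.
Put $u=p_{N,j}e_j$ and $u'=p_{N_0,j}e_j$. The $j$-th entries of $w-u$ and
$w-u'$ are at least $N/2$. By \eqref{eq:rule}, the definition of $\chi'$ and
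the minimality of $w$,
\begin{align*}
\chi(w)&=\chi(w-u)=\chi'(w-u)=\chi'(w-u-u')\\
&=\chi(w-u-u')=\chi(w-u')=\chi'(w-u')=\chi'(w).
\end{align*}
This contradiction proves the claim.

For such an $N$, let $b=\lfloor\log_2(N/2)\rfloor$ and $M=2^b$. Given $b$, we
find a suitable $N$ and port by exhaustive search. Pick $a_1,\dots,a_M\le N/2$
such that the sets $B_{a_1},\dots,B_{a_M}$ are nonempty, pairwise distinct and
of nondecreasing size.

The variables encode $m$ numbers in $\{1,\dots,M\}$. Cell $l$ has an option for
each number $c$, with $a_c$ copies of $e_{2l-1}$ and $a_{M+1-c}$ copies of
$e_{2l}$. A literal concerning the $l$-th number has the witness
$\{(e_{2l-1},a_c),(e_{2l},a_{M+1-c})\}$ for each $c$ whose code agrees with it.
This witness holds if $c$ is chosen. If it held when $c'\ne c$ is chosen, its
first claim would give $c<c'$ and its second $c>c'$. This proves I and II.
\qed\end{proof}

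\begin{proof}[Theorem~\ref{thm:lower}]
a) Let $\psi$ have $k$ variables, and write $g=g_\cS$. If $g(t)=t$, replace the
clauses of $\psi$ by chains and apply Lemma~\ref{lem:remove}. The resulting
formula graphs have path-width $k+\OO(1)$, and so we get rank-decompositions of
width $\OO(k)$.

Otherwise take a port with exponent $g$. By Definition~\ref{def:exp}, one of
the four families in Lemma~\ref{lem:channels} has capacity $\Theta(g(h))$ in
dimension $h$. Take its smallest member of capacity at least $k$, and pad
$\psi$ with unused variables. Then $g(h+\OO(1))=\Theta(k)$ and $h=o(k)$. By
Lemmas~\ref{lem:build} and~\ref{lem:remove}, satisfiability of $\psi$ reduces
in time $2^{o(k)}\cdot|\psi|^{\OO(1)}$ to instances of $\Pi$ of width
$h+\OO(1)$.

In both cases the assumed algorithm decides $\psi$ in time
$2^{k/\iota(k)}\cdot|\psi|^{\OO(1)}$ for a computable, nondecreasing and
unbounded $\iota$. The last step is standard. The existence of a
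$\kappa$-clique in an $n$-vertex graph is expressed by a CNF formula of
polynomial size with $k=\kappa\lceil\log_2n\rceil$ variables, which name the
vertices of the clique in binary. If $\iota(k)\ge\kappa$, we decide it in
polynomial time. Otherwise $k$ is bounded by a computable function of $\kappa$.
So the clique problem is FPT.

\smallskip
b) Fix $m$, and let $k=mb$ with $b$ as in Lemma~\ref{lem:infinite}. The same
reduction takes time $(2^b|\psi|)^{\OO(1)}$ and produces instances of width
$2m+\OO(1)$. An FPT algorithm for $\Pi$ therefore decides $\psi$ in time
$\OO\big((2^{k/m}|\psi|)^c\big)$, where $c$ does not depend on $m$. Choose
$m>c/\varepsilon$.
\qed\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The construction also has
an unconditional consequence. A \emph{DNNF} is a circuit of conjunctions and
disjunctions over literals in which the inputs of each conjunction share no
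variables.

\begin{corollary}\label{cor:dnnf}
Let $\cS$ be finite-state and neither affine nor bijunctive. Every
$\cS$-formula $\phi$ of rank-width $t$ has a DNNF of size
$2^{\OO(g_\cS(t))}\cdot|\phi|$. For infinitely many $t$, some $\cS$-formula of
rank-width at most $t$ and size $2^{o(g_\cS(t))}$ requires DNNFs of size
$2^{\Omega(g_\cS(t))}$.
\end{corollary}

\begin{proof}
For the upper bound, read the sums and products of Algorithm~\ref{alg} as
disjunctions and conjunctions. For the lower bound, there are CNF formulas
$\psi$ with $k$ variables and size $\OO(k)$ that require DNNFs of size
$2^{\Omega(k)}$, for infinitely many $k$ \cite{BCMS}. The above reduction, with
the gadgets of Lemma~\ref{lem:gadget}\,b), turns $\psi$ into a formula of size
$2^{o(k)}$ and width at most $t$, where $g_\cS(t)=\Theta(k)$. Existentially
quantifying its auxiliary variables gives $\psi$, and this operation does not
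increase the size of a DNNF \cite{Dar}.
\qed\end{proof}

\section{Classification of the \maxsat problems}\label{sec:max}

In $\maxsat(\cS)$ we ask for the largest number of constraints that can hold
simultaneously. A cap may now be exceeded, so bounded ports lose their
advantage. Let $g^*_\cS$ be defined like $g_\cS$, except that every bounded
port has exponent~$t^2$.

\begin{theorem}\label{thm:max}
Let some type $S\subseteq\NN^r$ of $\cS$ differ from $\NN^r$. If $\cS$ is
finite-state, then $\maxsat(\cS)$ satisfies the bounds of
Theorem~\ref{thm:main}\,b) with $g^*_\cS$ in place of $g_\cS$. Otherwise it
satisfies the statements of Theorem~\ref{thm:main}\,c).
\end{theorem}

\begin{proof}
For the algorithm, keep all signatures, whether live or not. Their number is
bounded as in Lemma~\ref{lem:sig}, using Lemma~\ref{lem:sums}\,c) for the
bounded ports. A table entry now holds the largest number of satisfied
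constraints in $A_z$, or $-\infty$ if no assignment has the given signature. In
step 3 of Algorithm~\ref{alg}, products become sums and sums become maxima. The
same induction proves correctness.

For the lower bounds we need gadgets whose \emph{optimal} assignments restrict
exactly to the models of a short clause, in the spirit of \cite{KSTW}. Taking
each constraint of Lemma~\ref{lem:gadget}\,a) twice makes it unprofitable to
change a constant in order to satisfy one further constraint. So all relations
of $\Gamma^*$ are available, up to an additive constant in the objective.

Some binary $R\in\Gamma^*$, viewed as a $0/1$ function, has
$R(0,0)+R(1,1)\ne R(0,1)+R(1,0)$. To see this, take $u$ from the proof of
Lemma~\ref{lem:gadget}\,a). If its entries sum to at least two, fix all but two
literals of that constraint to be true. If $u=e_j$, use a constraint with just
two literals, both in port $j$.

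After negating $y$ if necessary, the objective $R(x,y)+R(\neg x,\neg y)$
depends only on whether $x\ne y$, and is larger if so. Three such objectives on
a triangle give a gadget for the not-all-equal relation $\mathrm{NAE}$. Then
$\mathrm{NAE}(\lambda_1,\lambda_2,z)\wedge\mathrm{NAE}(\neg z,\lambda_3,0)$
gives a gadget for $\lambda_1\vee\lambda_2\vee\lambda_3$. Shorter clauses are
padded with constants.

A formula with short clauses is satisfiable exactly when one assignment
satisfies its $\cS$-constraints and is optimal for all these gadgets. This is a
threshold condition on the optimum. Using it in place of
Lemma~\ref{lem:remove}, the proof of Theorem~\ref{thm:lower} gives all the
required bounds, except the exponent $t^2$ for a bounded port.

For a bounded port with cap $d$, take $N>d$ and use the construction of
Lemma~\ref{lem:channels}\,b) with $L=d+1$. It meets all requirements on a
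channel except the non-emptiness in I. We modify each test in
Lemma~\ref{lem:build} as follows. If its variable $w$ is false, short clauses
make all its slack variables true, so that the test fails. We also add a
companion $S$-constraint with $N$ fresh variables in each port. Short clauses
set these to a satisfying assignment if $w$ is false, and make them all true
otherwise.

When the short clauses hold, at most one constraint in each pair is satisfied.
One is satisfied in every pair exactly when the witnesses of all true variables
$w$ hold. Repeat the constraints of each clause gadget more often than there
are tests and companions; this keeps the path-width of the gadgets bounded. The
optimum now reaches the number of pairs plus the sum of the gadget optima if
and only if $\psi$ is satisfiable. The width is $2m+\OO(1)$ for $m^2$
variables, and we conclude as in Theorem~\ref{thm:lower}\,a).
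\qed\end{proof}

\section{Conclusions}

We have determined the dependence on rank-width of deciding, counting and
maximizing for every language of counting constraints. For finite-state
languages the bounds are tight up to a constant factor in the exponent. The
quadratic exponent of \cite{GHO} is optimal for CNF formulas, and it is one
level of an infinite hierarchy. The level of a language is decided by the caps,
indices and periods of its counters.

We have not tried to optimize the constant factors in the exponents or the
polynomial factors, and the best constants remain to be found. Our lower bounds
use negated literals and keep variables and constraints apart. It would be
interesting to know whether the same list of exponents is complete for vertex
partitioning problems in graphs, where every vertex plays both roles.

\end{document}
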